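\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\dbar}{\overline\partial}

\title{Complex Gauge Transformations and the Mixed Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mixed equation couples an instanton to a holomorphic curve along a seam. We show that near the seam a complex gauge transformation separates it into two classical problems: a holomorphic curve with Lagrangian boundary condition in a finite dimensional manifold, and a Dirichlet problem for a Hermitian metric. This gives short proofs of the compactness, regularity and removable singularity theorems of Daemi, Fukaya and Lipyanskiy. Their estimates for the linearized equation are obtained by a reflection.
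\end{abstract}

\tableofcontents

\section{Introduction}

Instanton Floer homology is built from solutions of the anti-self-duality (ASD) equation, and Lagrangian Floer homology from holomorphic curves. The Atiyah-Floer conjecture \cite{At} predicts that the two theories agree. Lipyanskiy \cite{Lip} proposed to compare them through the {\it mixed equation}, in which an instanton and a holomorphic curve meet along a seam. Daemi, Fukaya and Lipyanskiy developed the analysis of this equation in \cite{DFL}, and used it in \cite{DFL2} to prove the conjecture for admissible bundles.

We give simpler proofs of the compactness theorem of \cite{DFL} and of the four other theorems in the introduction of that paper, with the same numbering. Near the seam, the instanton is a family of connections on a surface. Each of them can be made flat by a complex gauge transformation $g$, and the resulting map $w$ to the moduli space of flat connections is holomorphic. The matching condition then becomes an ordinary Lagrangian boundary condition, which involves only $w$ and the given curve. What remains of the instanton is the Hermitian metric $g^\dagger g$. It equals $1$ on the seam, and the maximum principle controls it.

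\subsection*{Mixed Equation}

Let $\Sigma$ be a closed oriented Riemannian surface, possibly disconnected, and let $F$ be the ${\rm SO}(3)$-bundle which is non-trivial on each component. Gauge transformations always have determinant one, that is, they are sections of the associated bundle of groups ${\rm SU}(2)$. The moduli space $\cM$ of flat connections on $F$ is a compact manifold, with a symplectic form $\omega_{\rm fl}$ and a compatible complex structure $J_*$ induced by the Hodge star. For $p>2$, let $\cA^p$ be the symplectic affine space of $L^p$ connections on $F$.

Let $(M,\omega)$ be a symplectic manifold with a compatible almost complex structure $J$. A {\it canonical Lagrangian correspondence} is a gauge invariant Lagrangian submanifold $\cL\subset(\cA^p)^-\times M$ whose elements have (weakly) flat first component. Equivalently, $\cL$ is the preimage of a Lagrangian $\breve\cL\subset\cM^-\times M$; see Subsection \ref{surface}. The {\it matching} correspondence is the case where $M=\cM$ and $\breve\cL$ is the diagonal.

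A {\it quintuple} $(X,V,S,M,\mathbb L)$ consists of the following data.
\begin{itemize}
\item $X$ is an oriented Riemannian $4$-manifold without closed components. Its boundary is $\gamma\times\Sigma$ for a connected $1$-manifold $\gamma$, and it has a collar $(-1,0]\times\gamma\times\Sigma$ with metric $ds^2+d\theta^2+g_\Sigma$.
\item $V$ is an ${\rm SO}(3)$-bundle on $X$, identified with the pullback of $F$ on the collar.
\item $S$ is a Riemann surface with boundary $-\gamma\cup\eta_1\cup\dots\cup\eta_m$. It has a collar $[0,1)\times\gamma$ with holomorphic coordinate $z=s+i\theta$.
\item $\mathbb L$ consists of a correspondence $\cL$ as above and Lagrangians $L_1,\dots,L_m\subset M$.
\end{itemize}
The mixed equation for a connection $A$ on $V$ and a map $u:S\to M$ is
\begin{equation}\label{mixed}
F_A^+=0,\qquad \dbar_Ju=0,\qquad u(\eta_j)\subset L_j,\qquad (A|_{\{z\}\times\Sigma},u(z))\in\cL\ \text{ for }z\in\gamma .
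\end{equation}
The energy of a solution is $\fE(A,u)=\|F_A\|_{L^2}^2+\|du\|_{L^2}^2$.

The local model is the quintuple
\[
\fQ(r)=(D_-(r)\times\Sigma,\ D_-(r)\times F,\ D_+(r),\ M,\ \cL),\qquad D_\pm(r)=\{|z|<r,\ \pm s\geq0\}.
\]
We call $\{s=0\}$ the {\it seam}. We put $D^*_\pm(r)=D_\pm(r)\setminus\{0\}$, and write $\fQ^*(r)$ for the corresponding punctured quintuple.

\subsection*{Regularity}

A connection $A$ on $D_-(r)\times\Sigma$ is in {\it Coulomb gauge} with respect to a smooth connection $A_0$ if
\begin{equation}\label{coulomb}
d_{A_0}^*(A-A_0)=0,\qquad *(A-A_0)|_{s=0}=0 .
\end{equation}

\begin{introthm}\label{T1}
Let $p>2$. An $L^p_1$ solution of the mixed equation for $\fQ(r)$ which satisfies \eqref{coulomb} is smooth.
\end{introthm}

\begin{introthm}\label{T2}
Let $(A_i,u_i)$ be solutions as in Theorem \ref{T1}, all with the same $A_0$. If they converge in $L^p_1$, then they converge in $C^\infty$ on compact sets.
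\end{introthm}

\subsection*{Compactness}

In the next two theorems $M$, $\breve\cL$ and the $L_j$ are compact. The matching correspondence, which is the case treated in \cite{DFL}, is included.

\begin{introthm}\label{T3}
There is $\hbar>0$, depending only on $\Sigma$, $(M,\omega,J)$ and $\mathbb L$, with the following property. Let $(A_i,u_i)$ be smooth solutions of \eqref{mixed} with $\fE(A_i,u_i)\leq\kappa$. After passing to a subsequence, there are a smooth solution $(A_0,u_0)$ for the same quintuple and finite sets $\sigma_-\subset{\rm int}(X)$, $\sigma_\partial\subset\gamma$, $\sigma_+\subset S\setminus\gamma$ such that:
\begin{itemize}
\item[(i)] $\fE(A_0,u_0)\leq\kappa-\hbar\,(\#\sigma_-+\#\sigma_\partial+\#\sigma_+)$;
\item[(ii)] $u_i\to u_0$ in $C^\infty$ on compact subsets of $S\setminus(\sigma_+\cup\sigma_\partial)$;
\item[(iii)] for suitable gauge transformations $g_i$ over $X\setminus(\sigma_-\cup\sigma_\partial\times\Sigma)$, we have $g_i^*A_i\to A_0$ in $C^\infty$ on compact subsets of this set.
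\end{itemize}
\end{introthm}

The bound in (i) is printed as $\kappa-\hbar$ in \cite{DFL}. As the proof there indicates, that form presupposes that bubbling occurs. A closed component of $X$ would not meet the seam, and Uhlenbeck's theorem would apply to it with the usual change of bundle.

\begin{introthm}\label{T4}
Let $(A,u)$ be a smooth solution of finite energy for $\fQ^*(r)$. There is a gauge transformation $k$ over $D_-^*(r)\times\Sigma$ such that $(k^*A,u)$ extends to a smooth solution for $\fQ(r)$.
\end{introthm}

\subsection*{Fredholm theory}

Consider a cylinder quintuple $(Y\times I,E\times I,[0,1]\times I,M,\{\cL,L\})$. Here $Y$ is a compact $3$-manifold with boundary $\Sigma$, $I$ is an open interval with coordinate $\theta$, and $J=J_{s,\theta}$ may depend on the point of $[0,1]\times I$. Let $(A,u)$ be a smooth pair which satisfies the last two conditions in \eqref{mixed}. The {\it mixed operator} is
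\[
\cD(\zeta,\nu)=\big(d_A^+\zeta,\ -d_A^*\zeta,\ \nabla_\theta\nu-J\nabla_s\nu-(\nabla_\nu J)\partial_su\big).
\]
Write $\zeta=b+\varphi\,d\theta$, and identify a self-dual form $\frac12(d\theta\wedge b-*_Yb)$ with $b$. The domain and the target of $\cD$ then both consist of triples $x=(b,\varphi,\nu)$. We use the $L^2$ product of triples, with the metric $\omega(\cdot,J\cdot)$ on $\nu$, to define the formal adjoint $\cD^*$. The boundary conditions for both operators are
\begin{equation}\label{bc}
*_Yb|_\Sigma=0,\qquad (b|_{\Sigma\times\{\theta\}},\nu(0,\theta))\in T\cL,\qquad \nu(1,\theta)\in TL,
\end{equation}
where $T\cL$ is replaced by its $L^2$ closure.

\begin{introthm}\label{T5}
Let $I'$ be an open interval with compact closure in $I$. The following statements hold, and they also hold with $\cD$ and $\cD^*$ interchanged.
\begin{itemize}
\item[(i)] Let $k\geq1$. If $x\in L^2_1(I)$ satisfies \eqref{bc} and $\cD x\in L^2_{k-1}(I)$, then $x\in L^2_k(I')$ and
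\[
\|x\|_{L^2_k(I')}\leq C\big(\|\cD x\|_{L^2_{k-1}(I)}+\|x\|_{L^2(I)}\big),
\]
with $C$ independent of $x$.
\item[(ii)] Let $x\in L^2(I)$, and suppose that $|\langle x,\cD^*y\rangle|\leq\kappa\|y\|_{L^2}$ for all smooth compactly supported $y$ satisfying \eqref{bc}. Then $x\in L^2_1(I')$, it satisfies \eqref{bc}, and the estimate in (i) holds with $k=1$.
\end{itemize}
\end{introthm}

\subsection*{Outline and Conventions}

Section \ref{complex} contains the decoupling and the estimate for the Dirichlet problem. Theorems \ref{T1} and \ref{T2} are deduced in Section \ref{reg}, and Theorems \ref{T3} and \ref{T4} in Section \ref{comp}. These two sections are independent of each other, so compactness needs only Sections \ref{complex} and \ref{comp}. Section \ref{fred} proves Theorem \ref{T5}. The classical results which we quote are stated in Appendix \ref{app}. No result of \cite{Lip} or \cite{DFL} is used.

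The proofs in \cite{Lip,DFL} follow Wehrheim's work on instantons with Lagrangian boundary conditions \cite{W1,W2,W3}, which was extended by Mrowka and Wehrheim \cite{MW}. In \cite{DFL}, regularity rests on Cauchy-Riemann equations in Banach spaces. Energy quantization rests on a cubic bound for the normal derivative of the energy density and a nonlinear mean value inequality at the boundary. Removal of singularities uses a borderline extension theorem for gauge transformations, an isoperimetric inequality for the Chern-Simons functional, and a gauge fixing theorem near a singular slice. The linear theory uses the results of \cite{SW} on self-adjoint operators with varying domains. None of these is needed here. In particular, one proposition gives both energy quantization and removal of singularities.

Our tools have a long history. Making a connection on a surface flat by a complex gauge transformation is the viewpoint of Atiyah-Bott \cite{AB} and Donaldson \cite{D83} on the Narasimhan-Seshadri theorem \cite{NS}, although we do not need that theorem. Doing so in families, to relate instantons to holomorphic curves, is familiar from work on adiabatic limits and degenerate metrics \cite{DS,Fuk,Dun}; Duncan \cite{Dun} works with the same map $w$. The Dirichlet problem for Hermitian-Einstein metrics, and its treatment by the maximum principle, are due to Donaldson \cite{D92} and Simpson \cite{Sim}. The interior gradient estimate which we use is of a type due to Heinz \cite{He}. Lemma \ref{L2} is a relative, for the complex gauge group, of the $L^2$ slice theorem of \cite{MW}. The Hodge-theoretic description of \eqref{bc} appears in \cite{DFL}. What is new here, to our knowledge, is the decoupling of the matching condition, and the observation that small energy suffices for it.

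The Laplacian is $\Delta=d^*d$, and $g^\dagger$ denotes the Hermitian adjoint. The constant $C$ may increase from line to line. We fix $r_0\leq1$, less than the injectivity radius of $\Sigma$ and small enough for (A1) to apply on $\R^2\times\Sigma$.

\section{Complex gauge transformations}\label{complex}

Choose a Hermitian bundle $\cE$ of rank two on $\Sigma$ with $\mathfrak{su}(\cE)=F$, and fix a connection on $\det\cE$. Pull both back to $\C\times\Sigma$. Connections on $F$ correspond to unitary connections on $\cE$ which induce the fixed one, and $F_A$ is the trace-free part of the curvature.

Two connections $A$, $A'$ define a connection $\nabla g=\nabla_A\circ g-g\circ\nabla_{A'}$ on ${\rm End}(\cE)$. We call $g$ {\it holomorphic from $A'$ to $A$} if $\dbar g=0$. For such $g$, the K\"ahler identity $\nabla^*\nabla=2\dbar^*\dbar+i\Lambda F$ gives
\begin{equation}\label{bochner}
\nabla^*\nabla g=(i\Lambda F_A)\,g-g\,(i\Lambda F_{A'}).
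\end{equation}
If also $\det g=1$, then $A$ is determined by $g$ and $A'$, and we write $A=g\cdot A'$. This is the action of the complex gauge group. For unitary $g$ it means that $A'=g^*A$. Note that $|g^{-1}|=|g|$, because the rank is two.

\subsection{Connections on the surface}\label{surface}

Everything in this subsection is a product over the components of $\Sigma$, so we take $\Sigma$ to be connected.

A flat connection $\alpha$ on $F$ has no non-zero parallel section. Otherwise $F$ would be the sum of a trivial line and a flat oriented plane bundle, and $w_2(F)$ would vanish. Hence the parallel endomorphisms of $\cE$ are scalars. By \eqref{bochner}, a holomorphic $g$ between two flat connections is parallel, and then so is $g^\dagger g$. Thus:
\begin{equation}\label{rigid}
\parbox{0.85\textwidth}{\it A holomorphic map between two flat connections is a constant multiple of a unitary isomorphism. If the two connections are equal, it is a scalar.}
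\end{equation}

The tangent space to $\cM$ at $[\alpha]$ is the space $\cH^1_\alpha$ of harmonic forms in the Hodge decomposition
\begin{equation}\label{hodge}
\Omega^1(\Sigma,F)=\cH^1_\alpha\oplus{\rm im}(d_\alpha)\oplus{\rm im}(*d_\alpha).
\end{equation}
The map $a\mapsto a^{0,1}$ identifies $\Omega^1(\Sigma,F)$ with $\Omega^{0,1}(\Sigma,\mathfrak{sl}(\cE))$. It carries $*$ to $i$, and the last two summands to ${\rm im}(\dbar_\alpha)$.

Let $\mathcal G^c$ be the group of $L^p_1$ sections of ${\rm SL}(\cE)$, and let $\cA^s\subset\cA^p$ be the union of the $\mathcal G^c$-orbits of the smooth flat connections. Cover $\cM$ by open sets $U$ with smooth families of flat representatives $\{\alpha_m\}_{m\in U}$.

\begin{lemma}\label{chart}
The map $\mathcal G^c\times U\to\cA^p$, $(g,m)\mapsto g\cdot\alpha_m$, is a local diffeomorphism whose fibers are the pairs $(\pm g,m)$. The set $\cA^s$ is open, and $\pi(g\cdot\alpha)=[\alpha]$ defines a smooth map $\pi:\cA^s\to\cM$.
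\end{lemma}

\begin{proof}
At $(1,m)$ the derivative is $(\xi,\dot m)\mapsto-\dbar_{\alpha_m}\xi+\dot\alpha^{0,1}$, where $\dot\alpha$ is a closed form representing $\dot m$. This is an isomorphism, by \eqref{hodge} and the injectivity of $\dbar_{\alpha_m}$ on $\mathfrak{sl}(\cE)$. Equivariance and the inverse function theorem give a local diffeomorphism. The description of the fibers, and the fact that $\pi$ is well defined, follow from \eqref{rigid}.
\end{proof}

The same proof applies in every $L^p_k$. Together with elliptic regularity, it shows that $g$ and $m$ are smooth, in all variables, for a smooth family of smooth connections. By (A5), a weakly flat connection lies in $\cA^s$; its $g$ is unitary, and $\pi$ maps it to its gauge equivalence class.

In particular, the weakly flat connections form a principal bundle over $\cM$. A gauge invariant submanifold $\cL$ of pairs with flat first component is therefore the preimage of a submanifold $\breve\cL\subset\cM\times M$, and
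\begin{equation}\label{TL}
T_{(\alpha,x)}\cL={\rm im}(d_\alpha)\oplus T_{([\alpha],x)}\breve\cL .
\end{equation}
By \eqref{hodge}, $\cL$ is Lagrangian exactly when $\breve\cL$ is.

The energy controls connections on $\Sigma$ only in $L^2$, so we need the following supplement to Lemma \ref{chart}.

\begin{lemma}\label{L2}
There are $\delta,K>0$ with the following property. If $\alpha$ is smooth and flat, $\beta$ is smooth, and $\|\beta-\alpha\|_{L^2}\leq\delta$, then $\beta=g\cdot\alpha'$ with $\alpha'$ flat and $\|g\|_{L^8}\leq K$.
\end{lemma}

\begin{proof}
We first prove the bound for those $\beta$ which lie in $\cA^s$. If it fails for all $\delta$ and $K$, there are $\beta_i=g_i\cdot\alpha_i'$ with $\|\beta_i-\alpha_i\|_{L^2}\to0$ and $c_i=\|g_i\|_{L^8}\to\infty$. The space $\cM$ is compact, so after unitary gauge transformations and passing to a subsequence, $\alpha_i\to\alpha$ and $\alpha_i'\to\alpha'$ in $C^\infty$. Put $f_i=g_i/c_i$, and form $\dbar$ from the pair $\alpha$, $\alpha'$. By H\"older's inequality,
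\[
\dbar f_i=-(\beta_i-\alpha)^{0,1}f_i+f_i(\alpha_i'-\alpha')^{0,1}\longrightarrow0\quad\text{in }L^{8/5}.
\]
By the elliptic estimate and the embedding $L^{8/5}_1\subset L^8$, the $L^8$ distance from $f_i$ to the finite dimensional space $\ker\dbar$ tends to zero. So a subsequence converges in $L^8$ to some $f\in\ker\dbar$ of norm one. By \eqref{rigid}, $\det f$ vanishes nowhere. But $\det f_i=c_i^{-2}\to0$, a contradiction.

Now fix $\delta$ and $K$ for which the bound holds, and let $\beta$ be as in the statement. The set of $t\in[0,1]$ with $\alpha+t(\beta-\alpha)\in\cA^s$ is open and contains $0$. To see that it is closed, suppose that $\alpha+t_i(\beta-\alpha)=g_i\cdot\alpha_i'$ and $t_i\to t$. As before we may assume that $\alpha_i'$ converges in $C^\infty$. The $g_i$ are bounded in $L^8$, and they solve linear elliptic equations whose coefficients converge in $C^\infty$. Hence a subsequence converges in $C^\infty$. The limit has determinant one, so $t$ belongs to the set.
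\end{proof}

\subsection{The holomorphic curve of an instanton}

Write a connection on a region of $\C\times\Sigma$ as $A=\beta+\phi\,ds+\psi\,d\theta$. We call $\beta(z)$ the {\it slice} of $A$ at $z$. The mixed components of the curvature are
\[
B_s=\partial_s\beta-d_\beta\phi,\qquad B_\theta=\partial_\theta\beta-d_\beta\psi,
\]
and the ASD equation says that
\begin{equation}\label{asd}
(B_s+iB_\theta)^{0,1}=0,\qquad\Lambda F_A=0.
\end{equation}
Here $(0,1)$-parts are taken along $\Sigma$, so the first equation is the same as $B_\theta=*B_s$. Put $e(z)=\int_{\{z\}\times\Sigma}|F_A|^2$.

A smooth map $w$ from a region of $\C$ to $U\subset\cM$ also determines a connection $A_w$. Its slices are $\beta'=\alpha_w$, and its other two components are the unique ones for which $B_s'$ and $B'_\theta$ are harmonic. They exist by \eqref{hodge}, since the derivatives of $\beta'$ are closed. Thus $B_s'$ and $B_\theta'$ represent $\partial_sw$ and $\partial_\theta w$. If $w$ stays in a compact subset of $U$, then $C^\infty$ bounds for $w$ give $C^\infty$ bounds for $A_w$.

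\begin{lemma}\label{decouple}
Let $A$ be a smooth ASD connection with slices $\beta(z)=g(z)\cdot\alpha_{w(z)}$, where $g$ and $w$ are smooth. Then $w$ is $J_*$-holomorphic,
\[
|dw(z)|^2\leq C\,\|g(z)\|_{L^4(\Sigma)}^4\,e(z),
\]
and $A=g\cdot A_w$ as connections on the $4$-manifold. The constant $C$ depends only on $\Sigma$.
\end{lemma}

\begin{proof}
Form $\nabla$ from $A$ and $A_w$. By assumption $\dbar_\Sigma g=0$. Apply $\nabla_s$ to this equation and use $[\nabla_s,\dbar_\Sigma]g=B_s^{0,1}g-g(B_s')^{0,1}$. The result is
\begin{equation}\label{key}
\dbar_{\beta'}(g^{-1}\nabla_sg)=(B_s')^{0,1}-g^{-1}B_s^{0,1}g,
\end{equation}
and the same holds with $\theta$ in place of $s$. By \eqref{asd},
\[
\dbar_{\beta'}\big(g^{-1}(\nabla_s+i\nabla_\theta)g\big)=(B_s'+iB_\theta')^{0,1}.
\]
The left side is $\dbar$-exact and the right side is harmonic, so both vanish. The vanishing of the right side says that $\partial_\theta w=J_*\partial_sw$. The endomorphism $g^{-1}(\nabla_s+i\nabla_\theta)g$ is holomorphic on each slice, and it is trace-free because $\det g=1$. By \eqref{rigid} it is zero. Hence $A=g\cdot A_w$.

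Finally, pair \eqref{key} with the harmonic form $(B_s')^{0,1}$ to get
\[
\|B_s'\|_{L^2}^2\leq C\|g\|_{L^4}^2\|B_s\|_{L^2}\|B_s'\|_{L^\infty}.
\]
Since $\cM$ is compact, harmonic forms satisfy $\|B_s'\|_{L^\infty}\leq C\|B_s'\|_{L^2}$ with a uniform constant. This gives the bound on $dw$.
\end{proof}

Suppose that $(A,u)$ solves the mixed equation and that its slices lie in $\cA^s$. Let $w=\pi\circ\beta$, and define on $D_+(r)$ the {\it folded curve}
\begin{equation}\label{fold}
\hat u(s,\theta)=\big(w(-s,\theta),\,u(s,\theta)\big)\in\cM^-\times M .
\end{equation}
It is holomorphic for $(-J_*,J)$. On the seam the slices are flat, so the matching condition gives
\begin{equation}\label{seam}
\hat u\in\breve\cL\qquad\text{and}\qquad g^\dagger g=1\qquad\text{for }s=0 .
\end{equation}
These two conditions do not interact. The first is covered by the theory of holomorphic curves, and we now treat the second.

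\subsection{The Dirichlet problem}

\begin{prop}\label{dirichlet}
Let $r\leq r_0$, and let $A'$ be a connection on $D_-(r)\times\Sigma$ which is smooth with bounded derivatives. Over the open region $s<0$, let $g$ be a smooth section of ${\rm SL}(\cE)$ such that $A=g\cdot A'$ is ASD and $\|g(z)\|_{L^8(\Sigma)}\leq K$ for all $z$. Suppose that $h=g^\dagger g$ extends continuously to $D^*_-(r)\times\Sigma$, with $h=1$ on the seam.

Then $k=gh^{-1/2}$ is unitary, and for some $r'>0$ both $h$ and $k^*A=h^{1/2}\cdot A'$ extend smoothly to $D_-(r')\times\Sigma$. The radius $r'$ and the $C^\infty$ bounds for the extensions depend only on $r$, $K$ and the $C^\infty$ bounds for $A'$.
\end{prop}

\begin{proof}
It suffices to prove the assertion about $h$. Put $P=i\Lambda F_{A'}$. By \eqref{bochner} and \eqref{asd}, $\nabla^*\nabla g=-gP$. Since $\nabla g$ has type $(1,0)$, we have $\partial h=g^\dagger\nabla g$, where $h$ is differentiated using $A'$. The product rule in an orthonormal frame gives
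\begin{equation}\label{HE}
\nabla^*\nabla h=-Ph-hP-2\sum_j(\partial h)_j^\dagger\,h^{-1}(\partial h)_j .
\end{equation}
The sum is a non-negative Hermitian endomorphism.

The eigenvalues of $h$ are $\lambda\geq1$ and $\lambda^{-1}$. Put $v=\lambda-1$, which is the operator norm of $h-1$. Where $v>0$ the eigenvalues are distinct, so $v$ is smooth. At such a point $x$, extend a unit $\lambda$-eigenvector by radial parallel transport to a local section $\xi$. Then $\nabla\xi$ and $\nabla^*\nabla\xi$ vanish at $x$, and $\lambda-\langle h\xi,\xi\rangle$ has a minimum at $x$. So $\Delta\lambda\leq\langle(\nabla^*\nabla h)\xi,\xi\rangle$ at $x$, and \eqref{HE} yields
\begin{equation}\label{sub}
\Delta v\leq C\lambda\qquad\text{on }\{v>0\}.
\end{equation}
Write $t=-s$ for the distance to the seam.

\medskip
{\bf Step 1:} {\it $\lambda\leq C|z|^{-1/2}$ for $0<|z|\leq r/2$.}

Choose a smooth convex function $\chi$ which vanishes on $(-\infty,\frac12]$ and satisfies $\chi'\leq1$ and $\chi(a)\geq a-1$. The function $f=\chi(v)+2$ satisfies $\lambda\leq f\leq2\lambda$, and $\Delta f\leq Cf$ by \eqref{sub}. It equals $2$ near the punctured seam, so we may extend it by $2$ to a smooth function on $\{0<|z|<r\}\times\Sigma$.

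Since $\lambda\leq|g|^2$, the integral of $f^4$ over each slice is bounded. The mean value inequality on a $4$-dimensional ball of radius $\rho=|z|/2$ gives $f^4\leq C\rho^{-4}\rho^2$ at its center.

\medskip
{\bf Step 2:} {\it $v\leq Ct$ for $0<|z|\leq r/4$.}

By Step 1 and \eqref{sub}, $\Delta v\leq Ct^{-1/2}$ on $\{v>0\}$ for $|z|\leq r/2$. For $|\theta_0|\leq r/4$ and $\epsilon>0$, consider the barrier
\[
b=C_1\big((\theta-\theta_0)^2+3t-t^2-t^{3/2}\big)+\epsilon\,{\rm Re}\,(-z)^{-3/4}.
\]
It satisfies
\[
\Delta b=\tfrac34C_1t^{-1/2},\qquad b\geq C_1|z-i\theta_0|^2+\epsilon\cos(3\pi/8)\,|z|^{-3/4}.
\]
Take $C_1$ large, independently of $\epsilon$ and $\theta_0$. Then $v\leq b$ on the seam, on the arc $|z|=r/2$, and near $z=0$; the last two claims use Step 1. Moreover $\Delta(v-b)<0$ where $v>0$, so $v-b$ has no positive interior maximum. Thus $v\leq b$. Let $\epsilon\to0$ and put $\theta=\theta_0$ to obtain $v\leq3C_1t$.

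\medskip
{\bf Step 3:} {\it $|\nabla h|\leq C$ for $|z|\leq r/8$ and small $t$.}

Let $\mathcal B$ be the ball of radius $t/2$ about the given point. By Step 2 and \eqref{HE}, on $\mathcal B$ we have
\[
|h-1|\leq Ct,\qquad|\nabla^*\nabla h|\leq C(1+|\nabla h|^2).
\]
Let $d$ be the distance to $\partial\mathcal B$, and let $N=\max_{\mathcal B}d\,|\nabla h|$ be attained at $x$. We may assume that $N>0$. For $0<\tau\leq\frac12$, we have $|\nabla h|\leq2N/d(x)$ on the ball of radius $\tau d(x)$ about $x$. The linear gradient estimate in (A4), applied to $h-1$ on that ball, gives
\[
N\leq C_2\big(t/\tau+t^2+\tau N^2\big).
\]
Choose $\tau=\min\{\frac12,\frac1{2C_2N}\}$. Then $N\leq C_2t(2+2C_2N)+C_2t^2+N/2$. If $t\leq1/(8C_2^2)$, this implies $N\leq12C_2t$. Hence $|\nabla h|\leq24C_2$ at the center of $\mathcal B$.

\medskip
{\bf Step 4:} {\it Higher derivatives.}

On a smaller half disc, $h$ is now Lipschitz up to the whole seam, including $z=0$, and has boundary value $1$. The right side of \eqref{HE} is bounded. The $L^q$ theory of the Dirichlet problem gives $h\in L^q_2$ for all $q<\infty$, so $\nabla h$ is H\"older continuous. The Schauder theory, applied repeatedly to \eqref{HE}, gives smoothness. Each step comes with a bound depending only on the stated data.
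\end{proof}

\section{Regularity}\label{reg}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $(A_i,u_i)\to(A,u)$ in $L^p_1$ be as in Theorem \ref{T2}. We show that each point has a neighborhood on which, for large $i$, the pairs $(A_i,u_i)$ are smooth and uniformly bounded in $C^\infty$. This proves Theorem \ref{T2} by the Arzel\`a-Ascoli theorem, and Theorem \ref{T1} by taking a constant sequence. Away from the seam the claim is classical, see (A1) and (A3). So we work near $z=0$, and we shrink $r$ finitely many times without comment.

\medskip
{\bf Step 1:} {\it The folded curves.}

The slices $\beta_i$ converge to $\beta$ in $L^p_1(D_-(r),\cA^p)$. Since $p>2$, they converge uniformly as continuous maps to $\cA^p$. The connection $\beta(0)$ is weakly flat, so Lemma \ref{chart} provides a chart around it. For large $i$ we obtain
\[
\beta_i(z)=g_i(z)\cdot\alpha_{w_i(z)}.
\]
Here the $g_i$ are continuous and uniformly bounded on $D_-(r)\times\Sigma$, while the $w_i$ converge uniformly and are bounded in $L^p_1$. Both are smooth for $s<0$, where Lemma \ref{decouple} applies. The folded curves \eqref{fold} are therefore $L^p_1$ holomorphic curves with boundary on $\breve\cL$. By (A3) they are smooth and bounded in $C^\infty$. Hence the same is true of $u_i$ and $A_{w_i}$.

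\medskip
{\bf Step 2:} {\it The connections, up to gauge.}

By Lemma \ref{decouple} and \eqref{seam}, Proposition \ref{dirichlet} applies to $A_i=g_i\cdot A_{w_i}$. It gives continuous unitary $k_i$, smooth for $s<0$, such that the connections $\widetilde A_i=k_i^*A_i$ are smooth up to the seam and bounded in $C^\infty$.

\medskip
{\bf Step 3:} {\it The gauge transformations.}

Drop the index, put $a=A-A_0$, and form $\nabla$ from $A_0$ and $\widetilde A$. The relation $\widetilde A=k^*A$ reads $\nabla k=-ak$. Since $a\in L^p_1$ and $p>2$, it follows that $k\in L^p_2$ and that $\nabla k\in L^q$ for some $q>4$. Condition \eqref{coulomb} becomes the Neumann problem
\[
\nabla^*\nabla k=-\sum_j(\nabla_jk)\,k^\dagger\,(\nabla_jk),\qquad\nabla_sk|_{s=0}=0 .
\]
If $\nabla k\in L^q$, then $k\in L^{q/2}_2$ by (A4). For $q<8$, the Sobolev embedding then gives $\nabla k\in L^{q'}$ with $\frac14-\frac1{q'}=2(\frac14-\frac1q)$. After finitely many steps we reach $q>8$, and $\nabla k$ is H\"older continuous. The Schauder theory now shows that $k$ is smooth. All bounds are uniform in $i$, so the connections $A_i=k_i\cdot\widetilde A_i$ are bounded in $C^\infty$.
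\end{proof}

\section{Compactness}\label{comp}

In this section $M$, $\breve\cL$ and the $L_j$ are compact.

\subsection{Energy quantization}

\begin{prop}\label{small}
There is $\hbar>0$ with the following property. Let $r\leq r_0$, and let $(A,u)$ be a smooth solution for $\fQ^*(r)$ with $\fE(A,u)\leq\hbar$. Then there are $r'>0$ and a gauge transformation $k$ over $D^*_-(r')\times\Sigma$ such that $(k^*A,u)$ extends to a smooth solution for $\fQ(r')$. The radius $r'$ and the $C^\infty$ bounds for the extension depend on $r$, but not on $(A,u)$. If $(A,u)$ is already smooth across $z=0$, then so is $k$.
\end{prop}

\begin{proof}
{\bf Step 1:} {\it Every slice over $D_-^*(r/4)$ is within $L^2$ distance $C\hbar^{1/2}$ of a flat connection, with $C$ independent of $r$.}

Let $z=(s,\theta)$ with $s<0$ and $|z|<r/2$. Apply the curvature estimate in (A1) to the balls of radius $|s|/2$ centered on $\{z\}\times\Sigma$, and integrate over the centers. A given point lies in such a ball only for a set of centers of area at most $Cs^2$. Therefore
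\begin{equation}\label{interior}
e(z)\leq C\hbar\,s^{-2}.
\end{equation}

Now let $|z|<r/4$. By the Cauchy-Schwarz inequality, the integral of $e^{1/2}$ over the square $[s,0]\times[\theta,\theta+|s|]$ is at most $|s|\hbar^{1/2}$. So there is a non-zero $\theta'\in[\theta,\theta+|s|]$ such that the integral of $e^{1/2}$ over the segment $[s,0]\times\{\theta'\}$ is at most $\hbar^{1/2}$. By \eqref{interior}, the integral of $e^{1/2}$ over the segment from $(s,\theta)$ to $(s,\theta')$ is at most $C\hbar^{1/2}$.

These two segments join $z$ to the seam point $(0,\theta')$, where the slice is flat. In the gauge given by parallel transport along them, the derivative of the slice is $\pm B_s$ or $\pm B_\theta$, and its $L^2$ norm is at most $e^{1/2}$. Integrating proves the claim.

\medskip
{\bf Step 2:} {\it The folded curve.}

Take $\hbar$ so small that $C\hbar^{1/2}\leq\delta$. By Lemma \ref{L2}, each slice over $D_-^*(r/4)$ has the form $g\cdot\alpha'$ with $\alpha'$ flat and $\|g\|_{L^8}\leq K$. By \eqref{rigid}, this bound does not depend on the choice of $g$ and $\alpha'$. Lemma \ref{decouple} shows that $w=\pi\circ\beta$ is holomorphic, with $|dw|^2\leq Ce$.

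Thus $\hat u$ is a holomorphic curve on $D_+^*(r/4)$ with boundary on $\breve\cL$ and with energy at most $C\hbar$. If $\hbar$ is small, then by (A3) it extends smoothly over $0$ and satisfies uniform $C^\infty$ bounds on $D_+(r/8)$. This proves the assertions about $u$.

\medskip
{\bf Step 3:} {\it The connection.}

Cover $\cM$ by the interiors of finitely many compact sets, each contained in one of the sets $U$. By the bound on $dw$, the map $w$ sends a half disc $D_-(r_1)$ of uniform radius into one of these compact sets. Then $A_w$ is smooth on all of $D_-(r_1)\times\Sigma$, with uniform $C^\infty$ bounds.

The set $D_-^*(r_1)$ is simply connected, so we can choose the signs in Lemma \ref{chart} to get a smooth $g$ over it with $\beta=g\cdot\alpha_w$. By Lemma \ref{decouple}, $A=g\cdot A_w$, and by \eqref{seam}, $g^\dagger g=1$ on the seam. Proposition \ref{dirichlet} now gives $r'$, $k=gh^{-1/2}$ and the bounds. The extension solves the mixed equation by continuity. If $A$ is smooth across $z=0$, then so are $g$ and $k$, because the slice at $0$ is flat and lies in $\cA^s$.
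\end{proof}

\subsection{Removability of singularities}

\begin{proof}[Proof of Theorem \ref{T4}]
The energy is finite, so it is at most $\hbar$ on a smaller pair of punctured half discs. Proposition \ref{small} gives the required $k$ over some $D^*_-(r')\times\Sigma$. To define it over $D_-^*(r)\times\Sigma$, compose it with a smooth radial map $D_-^*(r)\to D_-^*(r')$ which is the identity near $0$.
\end{proof}

\subsection{Gromov-Uhlenbeck compactness}

\begin{proof}[Proof of Theorem \ref{T3}]
Decrease $\hbar$ so that it is also below the energy thresholds in (A1) and (A3). After passing to a subsequence, the measures $|F_{A_i}|^2{\rm dvol}$ and $|du_i|^2{\rm dvol}$ converge weakly to a measure $\mu$ on $X\sqcup S$ of mass at most $\kappa$. Let $\sigma_-$ and $\sigma_+$ be the sets of points of ${\rm int}(X)$ and $S\setminus\gamma$ which have mass at least $\hbar$. Let $\sigma_\partial$ be the set of $z\in\gamma$ with
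\[
\mu(\{z\}\times\Sigma)+\mu(\{z\})\geq\hbar .
\]
These three sets are finite. Put $Z=\sigma_-\cup\sigma_\partial\times\Sigma$.

Around every other point, or seam slice, there is a neighborhood on which the energy is less than $\hbar$ for large $i$. There $(A_i,u_i)$ is bounded in $C^\infty$ up to gauge, by Proposition \ref{small} at the seam and by (A1) and (A3) elsewhere. By (A2) and the Arzel\`a-Ascoli theorem, a subsequence converges, after gauge transformations $g_i$, to a solution $(A_\infty,u_0)$ on $X\setminus Z$ and $S\setminus(\sigma_+\cup\sigma_\partial)$. The energy of this solution is the $\mu$-measure of these two sets, which gives the bound in (i).

Apply Theorem \ref{T4} at $\sigma_\partial$, and the classical removable singularity theorems at $\sigma_\pm$. They show that $u_0$ extends smoothly to $S$. They also give a gauge transformation $k$ on $N\setminus Z$ such that $k^*A_\infty$ extends smoothly over $Z$. Here $N$ is a neighborhood of $Z$, a disjoint union of closed balls and of products of closed half discs with $\Sigma$.

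It remains to extend $k$. It is a section of a bundle with fiber $S^3$, so the only obstruction to extending it over $X\setminus Z$ lies in
\[
H^4(X\setminus Z,N\setminus Z;\mathbf Z)=H^4(X,N;\mathbf Z).
\]
This group vanishes, because $H^3(N)=0$ and $H^4(X)=0$. Choose a smooth extension which agrees with $k$ near $Z$. Then $A_0=k^*A_\infty$ is a smooth connection on $V$, the pair $(A_0,u_0)$ solves \eqref{mixed}, and (iii) holds for the gauge transformations $g_ik$.
\end{proof}

\section{Fredholm property}\label{fred}

Theorem \ref{T5} is local, and it is not affected by adding terms of order zero to $\cD$. Indeed, multiplication by a cutoff function preserves \eqref{bc}, provided that on the seam the function depends only on $\theta$ and has the same value on both sides. In the interior the theorem is ordinary elliptic regularity. We treat the seam in detail, and the boundary $s=1$ is a special case of the argument.

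\subsection{The reflection}

Trivialize $u^*TM$ unitarily as $(\R^{2n},\omega_0,J_0)$. Near the seam, write $b=q+\tau\,ds$ and replace $\nu(s,\theta)$ by $\nu(-s,\theta)$. Then $x=(q,\varphi,\tau,\nu)$ is a function of $(s,\theta)$, $s\leq0$, with values in
\[
\cH=L^2(\Sigma,\Lambda^1\otimes F)\oplus L^2(\Sigma,F)\oplus L^2(\Sigma,F)\oplus\R^{2n}.
\]
Let $\alpha_\theta$ be the flat connection $A|_{\Sigma\times\{\theta\}}$, and write $d=d_{\alpha_\theta}$. Up to terms of order zero, $\cD$ equals
\[
\cD_0=\partial_\theta-\bJ\partial_s-H,
\]
where
\[
\bJ x=(*q,\,-\tau,\,\varphi,\,-J_0\nu),\qquad Hx=(d\varphi-*d\tau,\ d^*q,\ *dq,\ 0).
\]
Here $\bJ$ is an orthogonal complex structure. The operator $H$ is symmetric, it anticommutes with $\bJ$, and $H^2$ is the Hodge Laplacian on the first three summands. The adjoint $\cD_0^*=-\partial_\theta-\bJ\partial_s-H$ takes the same form as $\cD_0$ after reversing $\theta$. So it is enough to prove the theorem as stated, without the interchange.

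By \eqref{TL}, the boundary condition at $s=0$ says that $x$ lies in
\[
W_\theta=V_\theta\oplus{\rm im}(d)\oplus\{\text{the $\varphi$-summand}\},
\]
where $V_\theta$ is a Lagrangian subspace of $\cH^1_{\alpha_\theta}\oplus\R^{2n}$. By \eqref{hodge},
\[
W_\theta^\perp=\bJ W_\theta=\bJ V_\theta\oplus{\rm im}(*d)\oplus\{\text{the $\tau$-summand}\}.
\]
Let $R=R_\theta$ be the reflection which is $+1$ on $W_\theta$ and $-1$ on $W_\theta^\perp$. The formula for $H$ shows that it preserves the smooth elements of both subspaces. Therefore
\begin{equation}\label{R}
R\bJ=-\bJ R,\qquad RH=HR .
\end{equation}
The projection to ${\rm im}(d)$ is $d(d^*d)^{-1}d^*$, and the projection to $V_\theta$ has finite rank and smooth kernel. Hence $R_\theta$ depends smoothly on $\theta$ as an operator on each Sobolev space over $\Sigma$. It follows that $R$ and $R'=\partial_\theta R$ act boundedly on $L^2_k$ sections $x$ over compact ranges of $\theta$.

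Near $s=1$ we have the same structure, with $\cH=\R^{2n}$, $H=0$ and $W_\theta=T_{u(1,\theta)}L$.

\subsection{Proof of Theorem \ref{T5}}

In the next two lemmas, $x$ is supported in a fixed compact subset of $\{s\leq0\}$.

\begin{lemma}\label{weak}
Let $x\in L^2$. Suppose that $|\langle x,\cD_0^*y\rangle|\leq\kappa\|y\|_{L^2}$ for all smooth compactly supported $y$ with $Ry=y$ at $s=0$. Then $x\in L^2_1$, we have $Rx=x$ at $s=0$, and $\|x\|_{L^2_1}\leq C(\kappa+\|x\|_{L^2})$.
\end{lemma}

\begin{proof}
For sections defined on both sides of $s=0$, put $(\mathbf ry)(s,\theta)=R_\theta\,y(-s,\theta)$. This is a self-adjoint involution. By \eqref{R}, the commutator of $\cD_0^*$ and $\mathbf r$ sends $y$ to $-R'y(-s,\theta)$, so it is bounded on $L^2$.

Extend $x$ by zero and put $\widetilde x=x+\mathbf rx$. For any smooth compactly supported $y$, the section $y+\mathbf ry$ is fixed by $R$ at $s=0$. Hence
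\[
|\langle\widetilde x,\cD_0^*y\rangle|\leq|\langle x,\cD_0^*(y+\mathbf ry)\rangle|+C\|x\|_{L^2}\|y\|_{L^2}\leq C(\kappa+\|x\|_{L^2})\|y\|_{L^2}.
\]
So $\cD_0\widetilde x\in L^2$ across $s=0$. The operator $\cD_0$ is the direct sum of an elliptic operator in dimension four and one in dimension two. Interior regularity gives $\widetilde x\in L^2_1$ and the estimate. The two traces of $\widetilde x$ at $s=0$ then agree, which says that $x=Rx$ there.
\end{proof}

\begin{lemma}\label{higher}
Let $k\geq1$. If $x\in L^2_k$, $Rx=x$ at $s=0$, and $\cD_0x\in L^2_k$, then $x\in L^2_{k+1}$ and $\|x\|_{L^2_{k+1}}\leq C(\|\cD_0x\|_{L^2_k}+\|x\|_{L^2_k})$.
\end{lemma}

\begin{proof}
Put $x_\pm=\frac12(1\pm R)x$. By \eqref{R},
\begin{equation}\label{split}
(\partial_\theta-H)x_\pm-\bJ\partial_sx_\mp=y_\pm,\qquad y_\pm=\tfrac12(1\pm R)\cD_0x\pm\tfrac12R'x\in L^2_k .
\end{equation}
Apply $\partial_\theta+H$ to the equation with the lower signs. Use $(\partial_\theta+H)\bJ=\bJ(\partial_\theta-H)$ and the other equation to eliminate $x_+$. This gives
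\[
(\partial_s^2+\partial_\theta^2-H^2)x_-=(\partial_\theta H)x_-+(\partial_\theta+H)y_-+\bJ\partial_sy_+\in L^2_{k-1}.
\]
Since $x_-=0$ at $s=0$, this is an ordinary Dirichlet problem, and $x_-\in L^2_{k+1}$ by (A4).

Now \eqref{split} shows that $\partial_sx_+$ and $(\partial_\theta-H)x_+$ lie in $L^2_k$. The first fact controls all derivatives of $x_+$ of order $k+1$ which involve $s$. The second controls the others, because $\partial_\theta-H$ is elliptic on each hypersurface $s={\rm const}$. Every step comes with the stated bound.
\end{proof}

Let $x\in L^2_1$ satisfy \eqref{bc} and be localized as above. For $y$ as in Lemma \ref{weak}, the boundary term $\int_{s=0}\langle\bJ x,y\rangle$ in the integration by parts vanishes, since $\bJ W_\theta\perp W_\theta$. So the lemma applies with $\kappa=\|\cD_0x\|_{L^2}$, which proves (i) for $k=1$. Lemma \ref{higher} gives (i) for all $k$ by induction, shrinking the interval at each step.

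Under the hypothesis of (ii), Lemma \ref{weak} shows that $x$ is locally in $L^2_1$ and satisfies \eqref{bc}. Part (i), applied on an interval between $I'$ and $I$, then gives the estimate. \qed

\appendix
\section{Classical results used in the proofs}\label{app}

\begin{itemize}
\item[(A1)] {\it Instantons in the interior} (\cite{U1,U2}, \cite[Sections 2.3 and 4.4]{DK}). There is a universal $\epsilon>0$ such that the following holds on sufficiently small balls $B_\rho(x)$ in a Riemannian $4$-manifold. An ASD connection with energy at most $\epsilon$ satisfies $|F_A(x)|^2\leq C\rho^{-4}\int_{B_\rho(x)}|F_A|^2$, and in a suitable gauge it satisfies uniform $C^\infty$ bounds on $B_{\rho/2}(x)$.

An ASD connection of finite energy on a punctured ball extends smoothly after a gauge transformation. For $p>2$, an $L^p_1$ ASD connection with $d_{A_0}^*(A-A_0)=0$ is smooth in the interior, with local $C^\infty$ bounds in terms of its $L^p_1$ norm.

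\item[(A2)] {\it Patching} (\cite[Section 4.4.2]{DK}). Suppose that each point of a $4$-manifold has a neighborhood on which the connections $A_i$ are, for large $i$ and up to gauge, bounded in $C^\infty$. Then a subsequence converges in $C^\infty$ on compact sets after global gauge transformations.

\item[(A3)] {\it Holomorphic curves} (\cite[Lemma 4.3.1, Theorems 4.1.2, B.4.1 and B.4.2]{MS}). Consider holomorphic maps into a finite dimensional symplectic manifold with a compatible almost complex structure. The domain is a disc, or a half disc whose diameter is mapped to a Lagrangian. Such a map of class $L^p_1$, $p>2$, is smooth. A uniformly convergent sequence of such maps which is bounded in $L^p_1$ is bounded in $C^\infty$ on compact sets.

Suppose that the manifold and the Lagrangian are compact. Then a map of finite energy defined away from the center extends smoothly. There is also $\epsilon>0$ such that the maps with energy at most $\epsilon$ satisfy uniform $C^\infty$ bounds on the disc or half disc of half the radius.

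\item[(A4)] {\it Linear elliptic theory} (\cite[Chapters 3, 6, 8 and 9]{GT}, \cite[Chapters 2 and 3]{W4}). We use interior regularity for elliptic operators with smooth coefficients. We also use the local $L^q_k$ and Schauder regularity, with estimates, for $\nabla^*\nabla$ under homogeneous Dirichlet or Neumann conditions. Two consequences, on $4$-dimensional balls $B_\rho(x)$ with $\rho\leq r_0$, are the gradient estimate
\[
|\nabla y(x)|\leq C\Big(\rho^{-1}\sup_{B_\rho(x)}|y|+\rho\sup_{B_\rho(x)}|\nabla^*\nabla y|\Big),
\]
and the mean value inequality $f(x)^4\leq C'\rho^{-4}\int_{B_\rho(x)}f^4$ for $f\geq0$ with $\Delta f\leq Cf$.

\item[(A5)] {\it Weakly flat connections} (\cite[Section 3]{W1}). For $p>2$, a weakly flat $L^p$ connection on $\Sigma$ is equivalent to a smooth flat connection by an $L^p_1$ gauge transformation.
\end{itemize}

\begin{thebibliography}{DFL2}
\small
\bibitem[At]{At} M. Atiyah, {\it New invariants of 3- and 4-dimensional manifolds}, Proc. Sympos. Pure Math. 48 (1988), 285--299.
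\bibitem[AB]{AB} M. Atiyah and R. Bott, {\it The Yang-Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983), 523--615.
\bibitem[DFL]{DFL} A. Daemi, K. Fukaya and M. Lipyanskiy, {\it Lagrangians, SO(3)-instantons and mixed equation}, arXiv:2109.07038.
\bibitem[DFL2]{DFL2} A. Daemi, K. Fukaya and M. Lipyanskiy, {\it Lagrangians, SO(3)-instantons and the Atiyah-Floer conjecture}, arXiv:2109.07032.
\bibitem[D83]{D83} S. Donaldson, {\it A new proof of a theorem of Narasimhan and Seshadri}, J. Differential Geom. 18 (1983), 269--277.
\bibitem[D92]{D92} S. Donaldson, {\it Boundary value problems for Yang-Mills fields}, J. Geom. Phys. 8 (1992), 89--122.
\bibitem[DK]{DK} S. Donaldson and P. Kronheimer, {\it The geometry of four-manifolds}, Oxford University Press, 1990.
\bibitem[DS]{DS} S. Dostoglou and D. Salamon, {\it Self-dual instantons and holomorphic curves}, Ann. of Math. 139 (1994), 581--640.
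\bibitem[Dun]{Dun} D. Duncan, {\it Compactness results for neck-stretching limits of instantons}, arXiv:1212.1547.
\bibitem[Fuk]{Fuk} K. Fukaya, {\it Anti-self-dual equation on 4-manifolds with degenerate metric}, Geom. Funct. Anal. 8 (1998), 466--528.
\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, {\it Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem[He]{He} E. Heinz, {\it On certain nonlinear elliptic differential equations and univalent mappings}, J. Analyse Math. 5 (1956/57), 197--272.
\bibitem[Lip]{Lip} M. Lipyanskiy, {\it Gromov-Uhlenbeck compactness}, arXiv:1409.1129.
\bibitem[MS]{MS} D. McDuff and D. Salamon, {\it $J$-holomorphic curves and symplectic topology}, 2nd ed., American Mathematical Society, 2012.
\bibitem[MW]{MW} T. Mrowka and K. Wehrheim, {\it $L^2$-topology and Lagrangians in the space of connections over a Riemann surface}, arXiv:1005.0731.
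\bibitem[NS]{NS} M. S. Narasimhan and C. S. Seshadri, {\it Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965), 540--567.
\bibitem[SW]{SW} D. Salamon and K. Wehrheim, {\it Instanton Floer homology with Lagrangian boundary conditions}, Geom. Topol. 12 (2008), 747--918.
\bibitem[Sim]{Sim} C. Simpson, {\it Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.
\bibitem[U1]{U1} K. Uhlenbeck, {\it Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982), 31--42.
\bibitem[U2]{U2} K. Uhlenbeck, {\it Removable singularities in Yang-Mills fields}, Comm. Math. Phys. 83 (1982), 11--29.
\bibitem[W1]{W1} K. Wehrheim, {\it Banach space valued Cauchy-Riemann equations with totally real boundary conditions}, Commun. Contemp. Math. 6 (2004), 601--635.
\bibitem[W2]{W2} K. Wehrheim, {\it Anti-self-dual instantons with Lagrangian boundary conditions I: Elliptic theory}, arXiv:math/0204150.
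\bibitem[W3]{W3} K. Wehrheim, {\it Anti-self-dual instantons with Lagrangian boundary conditions II: Bubbling}, arXiv:math/0401377.
\bibitem[W4]{W4} K. Wehrheim, {\it Uhlenbeck compactness}, European Mathematical Society, 2004.
\end{thebibliography}

\end{document}
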